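\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,textwidth=154mm,hcentering,top=28mm,bottom=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\hypersetup{colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\title[Entropy concavity along the central limit theorem]{Entropy is concave along the central limit theorem for log-concave distributions}
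\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Differential entropy, Fisher information, central limit theorem, log-concave densities, Efron--Stein inequality}
\begin{document}
\begin{abstract}
Artstein, Ball, Barthe, and Naor solved Shannon's problem by proving that the entropy of the normalized sum $U_n=(X_1+\dots+X_n)/\sqrt n$ of independent copies of a random variable is nondecreasing in $n$.
For log-concave summands, Ball, Nayar, and Tkocz proposed a second-order property, concavity of entropy in the squared weights, which Luo recently disproved.
We show that concavity does hold in the number of summands.
\textbf{For every log-concave density on the line, the entropy of $U_n$ is concave in $n$ and the Fisher information of $U_n$ is convex in $n$. The concavity is strict at every step unless the density is Gaussian.}
\textbf{More generally, for arbitrary independent log-concave variables and arbitrary weights, the averaged entropy of the $k$-term subsums is concave in $k$.}
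In any dimension, we obtain the inequalities for identically distributed summands once $n$ is at least the condition number of the potential.
The proof conditions on the total sum. The second difference of Fisher information then splits into a sum of squares and the deficit in a variance inequality on a hyperplane, which we prove with its sharp constant.
Convexity of Fisher information fails without log-concavity, and convexity of the entropy deficit cannot be improved to log-convexity.
Entropy concavity for general distributions remains open.
\end{abstract}
\maketitle

\section{Introduction and main theorems}\label{sec:introduction}
For a random vector $X$ in $\R^d$ with density $f$, the entropy and the Fisher information are
\[
 h(X)=-\int f\log f,\qquad J(X)=\int\frac{|\nabla f|^2}{f},
\]
where $J(X)=\infty$ if $\sqrt f$ does not belong to the Sobolev space $H^1$. Let $X_1,X_2,\ldots$ be independent copies of $X$, and put
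\[
 S_n=X_1+\dots+X_n,\qquad U_n=S_n/\sqrt n.
\]
If $X$ has finite variance, then $h(U_n)$ is nondecreasing and $J(U_n)$ is nonincreasing. This is the theorem of Artstein, Ball, Barthe, and Naor~\cite{ABBN}, often described as a second law of thermodynamics for the central limit theorem.

That theorem gives the sign of a first difference. In the log-concave class, Ball, Nayar, and Tkocz~\cite[Conjecture 2]{BNT} conjectured a statement of second order: the function $t\mapsto h(\sqrt tX_1+\sqrt{1-t}X_2)$ should be concave.
Luo~\cite{Luo} found counterexamples arbitrarily close to the Gaussian.
This leaves the second-order question for Shannon's sequence itself. Does each new summand produce less entropy than the preceding one? We answer this affirmatively for all log-concave densities on the line.

\subsection{Main theorems}
A log-concave density has finite entropy and moments of all orders. We assume no smoothness or symmetry, so Fisher informations may be infinite.

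\begin{theorem}[Concavity along the central limit theorem]\label{thm:iid}
Let $X$ be a real random variable with a log-concave density, and let $n\ge2$.
\begin{enumerate}
\item[(i)] \textnormal{\bfseries Concavity of entropy.}
\begin{equation}\label{eq:main-entropy}
 h(U_{n+1})-h(U_n)\le h(U_n)-h(U_{n-1}).
\end{equation}
\item[(ii)] \textnormal{\bfseries Convexity of Fisher information.}
\begin{equation}\label{eq:main-fisher}
 2J(U_n)\le J(U_{n-1})+J(U_{n+1}).
\end{equation}
\item[(iii)] \textnormal{\bfseries Equality.} Equality holds in~\eqref{eq:main-entropy} if and only if $X$ is Gaussian.
\end{enumerate}
\end{theorem}

As with monotonicity, neither identical distributions nor equal weights are needed.
Let $X_1,\ldots,X_N$ be independent, and let $t_1,\ldots,t_N>0$ have sum one. For a nonempty set $A\subset\{1,\ldots,N\}$, write
\[
 t_A=\sum_{i\in A}t_i,\qquad W_A=\frac1{\sqrt{t_A}}\sum_{i\in A}\sqrt{t_i}\,X_i.
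\]
Since $\sum_{|A|=k}t_A=\binom{N-1}{k-1}$, the quantities
\begin{equation}\label{eq:averages}
 \cH_k=\binom{N-1}{k-1}^{-1}\sum_{|A|=k}t_A\,h(W_A),\qquad
 \cJ_k=\binom{N-1}{k-1}^{-1}\sum_{|A|=k}t_A\,J(W_A)
\end{equation}
are averages over the $k$-term subsums. The end terms $\cH_1=\sum t_ih(X_i)$ and $\cH_N=h(\sum\sqrt{t_i}X_i)$ are the two sides of the Shannon--Stam inequality, and the weighted form of the theorem in~\cite{ABBN} gives $\cH_1\le\cH_2\le\dots\le\cH_N$.

\begin{theorem}[Arbitrary log-concave summands and weights]\label{thm:weighted}
Let $X_1,\ldots,X_N$ be independent real random variables with log-concave densities, and let $2\le k\le N-1$. For every choice of weights,
\begin{equation}\label{eq:main-weighted}
 \cH_{k-1}+\cH_{k+1}\le2\cH_k,\qquad 2\cJ_k\le\cJ_{k-1}+\cJ_{k+1}.
\end{equation}
The first inequality is an equality if and only if all the $X_i$ are Gaussian with a common variance.
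\end{theorem}

In higher dimensions we prove the following result, whose threshold does not depend on the dimension.

\begin{theorem}[Random vectors]\label{thm:vectors}
Let $X$ have density $e^{-V}$ on $\R^d$, where $V\in C^2$ and $\alpha I\le\nabla^2V\le\beta I$ for some $0<\alpha\le\beta$. Then~\eqref{eq:main-entropy} and~\eqref{eq:main-fisher} hold for every $n\ge\max\{2,\beta/\alpha\}$.
\end{theorem}

\begin{remark}[Two statements that fail]
For each $n\ge2$, inequality~\eqref{eq:main-fisher} is false for a suitable mixture of three translates of a Gaussian; see Appendix~\ref{app:fisher}. Thus, unlike monotonicity, convexity of Fisher information requires a hypothesis on the shape of the density.
Next, for real $X$ consider the entropy deficit
\begin{equation}\label{eq:deficit}
 D_n=\tfrac12\log(2\pi e\Var X)-h(U_n).
\end{equation}
Theorem~\ref{thm:iid} says that $(D_n)$ is convex. Appendix~\ref{app:logconvex} shows that it need not be log-convex, and hence need not be completely monotone, even for strongly log-concave densities near the Gaussian.
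\end{remark}

\subsection{Related results and the proofs}
Other proofs and extensions of monotonicity were given by Tulino and Verd\'u~\cite{TV}, Madiman and Barron~\cite{MB}, and Courtade~\cite{Courtade}, the last using the maximal correlation of partial sums computed by Dembo, Kagan, and Shepp~\cite{DKS}.
The entropy of the \emph{unnormalized} sum $S_n$ is concave in $n$ for every distribution, by the submodularity inequality of Kaimanovich and Vershik~\cite{KV}; see~\cite{Madiman} for differential entropy. Inequality~\eqref{eq:main-entropy} is the stronger assertion that concavity survives subtraction of the Gaussian growth $\frac12\log n$.
The expansions of Bobkov, Chistyakov, and G\"otze~\cite{BCG} describe $D_n$ for a fixed distribution as $n\to\infty$, but do not determine the sign of a second difference at a given $n$. Higher-order refinements of monotonicity in limit theorems were suggested by Yu~\cite[Section VIII]{Yu}.

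In other parameters, Eskenazis and Gavalakis~\cite{EG} proved concavity in the squared weights for Gaussian scale mixtures, and Madiman, Nayar, and Tkocz~\cite{MNT} disproved Schur concavity in the log-concave class. Along the heat flow, the second-order inequality is Costa's concavity of entropy power~\cite{Costa}, while complete monotonicity was disproved by Gu and Sellke~\cite{GS}.

We follow the usual route from Fisher information to entropy through Gaussian smoothing. In~\cite{MB,Courtade}, monotonicity of Fisher information comes from a variance inequality for the product measure. For the second difference we work instead under the product measure \emph{conditioned on the total sum}.
Once the sum is fixed, the score of the sum with $Y_i$ omitted is a function of $Y_i$, and the score of the sum with $Y_i$ and $Y_j$ omitted is a function of $Y_i+Y_j$. Completing a square reduces convexity to the inequality
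\[
 \sum_{i<j}\Var\bigl(\E[g_i(Y_i)+g_j(Y_j)\mid Y_i+Y_j]\bigr)\le(m-2)\sum_{i=1}^m\Var g_i(Y_i)
\]
for $m$ variables with a prescribed sum.

The left-hand side is the quadratic form of a self-adjoint operator. By Efron's monotonicity theorem~\cite{Efron}, this operator preserves nondecreasing functions when the densities are log-concave. The constraint makes the centered coordinates an eigenvector with eigenvalue $m-2$, whatever the densities are. These two facts determine the norm.
The use of a monotone eigenfunction to locate the edge of a spectrum is familiar for Markov chains; see Wilson~\cite{Wilson}. The closest precedent known to us is the work of Caputo, Labb\'e, and Lacoin~\cite{CLL}, who found the spectral gap of nearest-neighbor resampling for identically distributed log-concave increments with a fixed sum. Resampling of arbitrary pairs is studied in~\cite{Caputo}.

Section~\ref{sec:scores} collects the facts about scores. Section~\ref{sec:variance} proves the variance inequality, Section~\ref{sec:fisher} applies it to Fisher information, and Section~\ref{sec:entropy} completes the proofs of Theorems~\ref{thm:iid} and~\ref{thm:weighted}. Section~\ref{sec:vectors} proves Theorem~\ref{thm:vectors}. Consequences and open problems follow in Sections~\ref{sec:consequences}--\ref{sec:questions}.

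\section{Gaussian smoothing and scores}\label{sec:scores}
All computations with scores will be made after adding Gaussian noise. This section records the standard identities that we use and the properties of the smoothed densities.
The letter $G$, with or without an index, denotes a standard Gaussian vector independent of all other variables.

Call $Y$ \emph{smoothed} if it has the law of $X+\sqrt\tau G$, where $\tau>0$ and $\E|X|^2<\infty$. Its density $p$ is positive and real analytic. Differentiating the Gaussian kernel shows that its score $\rho_Y=\nabla\log p$ satisfies
\begin{equation}\label{eq:score-formulas}
 \rho_Y(y)=\frac{\E[X\mid Y=y]-y}\tau,\qquad
 \nabla\rho_Y(y)=-\frac1\tau I+\frac1{\tau^2}\Cov(X\mid Y=y).
\end{equation}
In particular, $J(Y)=\E|\rho_Y(Y)|^2\le d/\tau$. If $Y$ and $Z$ are independent and smoothed, then so is their sum, and
\begin{equation}\label{eq:projection}
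 \rho_{Y+Z}(Y+Z)=\E[\rho_Y(Y)\mid Y+Z].
\end{equation}
If $X$ has finite entropy and second moment, de Bruijn's identity reads
\begin{equation}\label{eq:debruijn}
 h(X+\sqrt TG)-h(X)=\frac12\int_0^TJ(X+\sqrt\tau G)\,d\tau.
\end{equation}
See~\cite{Stam,Barron,MB} for these two identities. We also have
\begin{equation}\label{eq:limits}
 \lim_{T\to\infty}\Bigl\{h(X+\sqrt TG)-\frac d2\log(2\pi eT)\Bigr\}=0,\qquad
 \lim_{\tau\downarrow0}J(X+\sqrt\tau G)=J(X).
\end{equation}
For the first limit, bound the entropy below by $h(\sqrt TG)$ and above by the Gaussian entropy with the same covariance. The second holds because Fisher information is weakly lower semicontinuous and does not increase under convolution.

\begin{lemma}\label{lem:smoothing}
Let $p$ be the density of $X+\sqrt\tau G$, where $\tau>0$.
\begin{enumerate}
\item[(i)] If $X$ is real with a log-concave density, then $\log p$ is strictly concave and $(\log p)'$ is Lipschitz.
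\item[(ii)] If $X$ is as in Theorem~\ref{thm:vectors}, then
$\frac\alpha{1+\alpha\tau}I\le-\nabla^2\log p\le\frac\beta{1+\beta\tau}I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Convolution preserves log-concavity, so~\eqref{eq:score-formulas} gives $-1/\tau\le(\log p)''\le0$ in case (i). If $\log p$ were affine on an interval, analyticity would make it affine on $\R$, and $p$ would not be integrable.

In case (ii), the potential of the conditional law of $X$ given $Y=y$ has Hessian between $(\alpha+1/\tau)I$ and $(\beta+1/\tau)I$. By the Cram\'er--Rao inequality and the Brascamp--Lieb variance inequality~\cite{BL}, the covariance of this law lies between $(\beta+1/\tau)^{-1}I$ and $(\alpha+1/\tau)^{-1}I$. Substitute these bounds in~\eqref{eq:score-formulas}.
\end{proof}

\section{A variance inequality for variables with a prescribed sum}\label{sec:variance}
This section contains the step in which log-concavity is essential. We identify the left-hand side of the variance inequality with the quadratic form of an operator, and show that the operator does not increase Lipschitz constants. Self-adjointness then gives the bound in $L^2$.

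Let $m\ge3$, and let $Y_1,\ldots,Y_m$ be independent with positive, bounded, continuous densities $f_1,\ldots,f_m$ on $\R^d$. For $s\in\R^d$, let $\mu_s$ be their conditional law given $Y_1+\dots+Y_m=s$. It has density proportional to $\prod f_i(y_i)$ on the affine space $\{\sum y_i=s\}$. We write $\E_s$, $\langle\cdot,\cdot\rangle_s$, and $\|\cdot\|_s$ for the expectation, inner product, and norm of $L^2(\mu_s)$.
Let $\cK_s$ be the Hilbert space of tuples $g=(g_1,\ldots,g_m)$ of real functions such that $g_i(Y_i)\in L^2(\mu_s)$ and $\E_sg_i(Y_i)=0$, with norm $\|g\|^2=\sum_i\|g_i(Y_i)\|_s^2$. The inequality in question is
\begin{equation}\label{eq:variance}
 \sum_{i<j}\bigl\|\E_s[g_i(Y_i)+g_j(Y_j)\mid Y_i+Y_j]\bigr\|_s^2\le(m-2)\|g\|^2,
 \qquad g\in\cK_s.
\end{equation}

\begin{proposition}\label{prop:variance}
Let $d=1$, and suppose that each $\log f_i$ is strictly concave. Then~\eqref{eq:variance} holds for every $s$. If the $g_i$ are Lipschitz and continuously differentiable, equality holds if and only if $g_i(y)=c\,(y-\E_sY_i)$ for a constant $c$ independent of $i$.
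\end{proposition}

We need the following one-variable form of Efron's argument~\cite{Efron}; see also~\cite[Section 6]{SW}.

\begin{lemma}\label{lem:monotone}
Let $f$ be a positive probability density on $\R$ with $\log f$ strictly concave, and let $a$ be positive, bounded, and measurable. Let $\nu_u$ be the probability measure with density proportional to $v\mapsto a(v)f(u-v)$. If $g$ is Lipschitz and nondecreasing, then $u\mapsto\int g\,d\nu_u$ is nondecreasing. It is strictly increasing unless $g$ is constant.
\end{lemma}
\begin{proof}
The integrals are finite because $f$ has a first moment. For $u'>u$, the density $R=d\nu_{u'}/d\nu_u$ is a positive multiple of $f(u'-v)/f(u-v)$, which is strictly increasing in $v$. Both claims follow from
\[
 \int g\,d\nu_{u'}-\int g\,d\nu_u
 =\frac12\iint\bigl(g(v)-g(v')\bigr)\bigl(R(v)-R(v')\bigr)\,\nu_u(dv)\,\nu_u(dv').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:variance}]
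\leavevmode
\par\medskip\noindent\textbf{The operator}\par\smallskip
For $i\ne j$, let $r_{ij}$ be the convolution of the densities $f_l$ with $l\ne i,j$. It is positive and bounded. Define
\begin{align*}
 A_{ij}\phi(z)&=\E_s[\phi(Y_i)\mid Y_i+Y_j=z]
 =\frac{\int\phi(y)f_i(y)f_j(z-y)\,dy}{\int f_i(y)f_j(z-y)\,dy},\\
 B_{ij}\phi(y)&=\E_s[\phi(Y_i+Y_j)\mid Y_i=y]
 =\frac{\int\phi(z)r_{ij}(s-z)f_j(z-y)\,dz}{\int r_{ij}(s-z)f_j(z-y)\,dz}.
\end{align*}
Lemma~\ref{lem:monotone} applies to $A_{ij}$ with $f=f_j$, and to $B_{ij}$ with $f=f_j(-\,\cdot\,)$.
For the identity function $\iota(y)=y$ we have
\begin{equation}\label{eq:linear}
 A_{ij}\iota(z)+A_{ji}\iota(z)=z,\qquad
 \sum_{j\ne i}B_{ij}\iota(y)=(m-2)y+s.
\end{equation}
The second identity holds because $\sum_{j\ne i}(Y_i+Y_j)=(m-2)Y_i+s$ under $\mu_s$.

For $g\in\cK_s$, put
\[
 w^g_{ij}=A_{ij}g_i+A_{ji}g_j,\qquad
 (Pg)_i=\frac1{m-2}\sum_{j\ne i}B_{ij}w_{ij}^g.
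\]
Conditional expectations preserve means and contract $L^2$, so $P$ is a bounded operator on $\cK_s$. With $w_{ij}^g$ evaluated at $Y_i+Y_j$,
\[
 (m-2)\langle Pg,\tilde g\rangle
 =\sum_{i<j}\bigl\langle w_{ij}^g,\tilde g_i(Y_i)+\tilde g_j(Y_j)\bigr\rangle_s
 =\sum_{i<j}\bigl\langle w_{ij}^g,w_{ij}^{\tilde g}\bigr\rangle_s.
\]
Thus $P$ is self-adjoint and positive semidefinite, and~\eqref{eq:variance} says that $\|P\|\le1$.
Let $\ell_i(y)=y-\E_sY_i$. By~\eqref{eq:linear}, $(P\ell)_i$ is affine with slope one. It also has mean zero, so
\begin{equation}\label{eq:eigenvector}
 P\ell=\ell.
\end{equation}

\par\medskip\noindent\textbf{The norm}\par\smallskip
Suppose that every $g_i$ is $L$-Lipschitz. Apply Lemma~\ref{lem:monotone} to the nondecreasing functions $L\iota\pm g_i$. For $z'>z$, it gives
\[
 |A_{ij}g_i(z')-A_{ij}g_i(z)|\le L\{A_{ij}\iota(z')-A_{ij}\iota(z)\}.
\]
Adding the same bound with $i$ and $j$ exchanged and using~\eqref{eq:linear}, we find that $w_{ij}^g$ is $L$-Lipschitz. The same argument for $B_{ij}$ gives, for $y'>y$,
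\[
 |(Pg)_i(y')-(Pg)_i(y)|\le\frac L{m-2}\sum_{j\ne i}\{B_{ij}\iota(y')-B_{ij}\iota(y)\}=L(y'-y).
\]
Hence all components of all iterates $P^kg$ are $L$-Lipschitz and centered. Therefore
\[
 \|P^kg\|^2\le L^2\sum_i\Var_{\mu_s}(Y_i)<\infty,\qquad k\ge0.
\]
On the other hand, $\|P^kg\|^2=\langle P^{k-1}g,P^{k+1}g\rangle\le\|P^{k-1}g\|\,\|P^{k+1}g\|$. If $\|Pg\|>\|g\|$, these inequalities would force geometric growth of $\|P^kg\|$. Consequently $\|Pg\|\le\|g\|$. Lipschitz tuples are dense in $\cK_s$, and~\eqref{eq:variance} follows.

\par\medskip\noindent\textbf{Equality}\par\smallskip
Multiples of $\ell$ give equality by~\eqref{eq:eigenvector}. Conversely, let $g$ be Lipschitz, continuously differentiable, and extremal. Since $0\le P\le I$, we have $Pg=g$.
Suppose that the derivatives $g_i'(y)$, as $i$ and $y$ vary, take two different values. Choose $c$ strictly between them, and put $e=g-c\ell$, so that $Pe=e$. Let $e^+\in\cK_s$ be the tuple with $(e_i^+)'=\max\{e_i',0\}$.

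By Lemma~\ref{lem:monotone}, $P$ preserves the class of Lipschitz tuples with nondecreasing components. Both $e^+$ and $e^+-e$ belong to this class, and hence so do $Pe^+$ and $Pe^+-e$. It follows that
\[
 (Pe^+)_i'\ge\max\{e_i',0\}=(e_i^+)'\quad\text{almost everywhere}.
\]
Thus $b=Pe^+-e^+$ has nondecreasing components. By self-adjointness and~\eqref{eq:eigenvector},
\[
 \sum_i\Cov_{\mu_s}(b_i(Y_i),Y_i)=\langle b,\ell\rangle=0.
\]
Each $Y_i$ has a positive density under $\mu_s$, so each covariance is positive unless $b_i$ is constant. Hence $b=0$, that is, $Pe^+=e^+$.

By the choice of $c$, some component $e_j^+$ is nonconstant. Lemma~\ref{lem:monotone} makes $w_{ij}^{e^+}$ strictly increasing for every $i\ne j$, and then makes every component of $Pe^+$ strictly increasing. But some $g_i'$ is smaller than $c$ on an interval, and $e_i^+$ is constant there. This contradiction shows that $g$ is a multiple of $\ell$.
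\end{proof}

\section{Convexity of Fisher information}\label{sec:fisher}
We now apply~\eqref{eq:variance} to differences of scores. The argument is valid in every dimension and uses no further information about the densities.

Let $Y_1,\ldots,Y_m$ be independent smoothed vectors in $\R^d$, where $m\ge3$, and put $M=\{1,\ldots,m\}$. Fix positive numbers $t_1,\ldots,t_m$, with arbitrary sum. For nonempty $A\subset M$, write
\[
 Y_A=\sum_{i\in A}Y_i,\qquad K(A)=t_A^2\,J(Y_A),
\]
and let $\rho_A$ be the score of $Y_A$. We abbreviate $M\setminus\{i\}$ to $M\setminus i$ and $M\setminus\{i,j\}$ to $M\setminus ij$.

\begin{proposition}\label{prop:fisher}
If~\eqref{eq:variance} holds for every $s$, then
\begin{equation}\label{eq:local}
 (m-2)\sum_iK(M\setminus i)\le\sum_{i<j}K(M\setminus ij)+\binom{m-1}2K(M).
\end{equation}
Suppose in addition that $d=1$ and that each $Y_i$ is a smoothing of a log-concave variable. Then equality in~\eqref{eq:local} implies that the $Y_i$ are Gaussian and that $\Var(Y_i)/t_i$ does not depend on $i$.
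\end{proposition}
\begin{proof}
Put $S=Y_M$ and
\[
 \delta_i=\rho_{M\setminus i}(S-Y_i)-\rho_M(S),\qquad
 \delta_{ij}=\rho_{M\setminus ij}(S-Y_i-Y_j)-\rho_M(S).
\]
By~\eqref{eq:projection}, these variables have conditional mean zero given $S$, and
\begin{equation}\label{eq:pythagoras}
 \E|\delta_i|^2=J(Y_{M\setminus i})-J(S),\qquad
 \E|\delta_{ij}|^2=J(Y_{M\setminus ij})-J(S).
\end{equation}
Conditioning on $(S,Y_i)$ is the same as conditioning on $(Y_{M\setminus i},Y_i)$, and $Y_i$ is independent of the other summands. Thus~\eqref{eq:projection} also gives
\begin{equation}\label{eq:tower}
 \E[\delta_{ij}\mid S,Y_i]=\delta_i.
\end{equation}

Fix $s$ outside a null set, so that these conditional identities hold under $\mu_s$ and all the variables are in $L^2(\mu_s)$. Under $\mu_s$, the variable $\delta_i$ is a function of $Y_i$, and $\delta_{ij}$ is a function of $Y_i+Y_j$. Define
\[
 u_i=t_{M\setminus i},\qquad u_{ij}=t_{M\setminus ij},\qquad
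 g_i=u_i\delta_i,\qquad w_{ij}=\E_s[g_i+g_j\mid Y_i+Y_j].
\]
Counting how often each weight occurs gives
\begin{equation}\label{eq:counting}
 \sum_{j\ne i}u_{ij}=(m-2)u_i.
\end{equation}
By~\eqref{eq:tower},
$\langle\delta_{ij},w_{ij}\rangle_s=\langle\delta_{ij},g_i+g_j\rangle_s=u_i\|\delta_i\|_s^2+u_j\|\delta_j\|_s^2$.
Together with~\eqref{eq:counting}, this yields
\[
 \sum_{i<j}\langle u_{ij}\delta_{ij},w_{ij}\rangle_s=(m-2)\sum_i\|g_i\|_s^2.
\]
Expanding the squares therefore gives the identity
\begin{multline}\label{eq:squares}
 \sum_{i<j}u_{ij}^2\|\delta_{ij}\|_s^2-(m-2)\sum_iu_i^2\|\delta_i\|_s^2\\
 =\sum_{i<j}\|u_{ij}\delta_{ij}-w_{ij}\|_s^2
 +\Bigl\{(m-2)\sum_i\|g_i\|_s^2-\sum_{i<j}\|w_{ij}\|_s^2\Bigr\}.
\end{multline}
The expression in braces is nonnegative by~\eqref{eq:variance}, applied to each of the $d$ coordinates of the $g_i$.
By~\eqref{eq:pythagoras}, the integral of the left-hand side with respect to the law of $S$ is
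\[
 \sum_{i<j}K(M\setminus ij)-(m-2)\sum_iK(M\setminus i)
 +\Bigl\{(m-2)\sum_iu_i^2-\sum_{i<j}u_{ij}^2\Bigr\}J(S).
\]
To evaluate the last coefficient, write $u_{ij}=u_i+u_j-t_M$ and use~\eqref{eq:counting}:
\[
 \sum_{i<j}u_{ij}^2=\sum_iu_i\sum_{j\ne i}u_{ij}-t_M\sum_{i<j}u_{ij}
 =(m-2)\sum_iu_i^2-\binom{m-1}2t_M^2.
\]
This proves~\eqref{eq:local}.

Now assume the additional hypotheses and equality in~\eqref{eq:local}. The expression in braces in~\eqref{eq:squares} then vanishes for almost every $s$. Fix one such $s$. By Lemma~\ref{lem:smoothing}(i), the functions
\[
 g_i(y)=u_i\{\rho_{M\setminus i}(s-y)-\rho_M(s)\}
\]
are smooth and Lipschitz, and Proposition~\ref{prop:variance} applies. They are therefore affine with a common slope $c$. Thus $\rho_{M\setminus i}'=-c/u_i$, which forces $c>0$ and makes $Y_{M\setminus i}$ Gaussian with variance $u_i/c$. By Cram\'er's decomposition theorem, every $Y_j$ is Gaussian.
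Finally, the numbers $a_j=\Var(Y_j)-t_j/c$ satisfy $\sum_{j\ne i}a_j=0$ for every $i$. They are thus all equal, and hence zero.
\end{proof}

\section{Concavity of entropy and the case of equality}\label{sec:entropy}
It remains to sum~\eqref{eq:local} over subsets and to integrate over the amount of smoothing.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
For $\tau>0$, let $\cH_k(\tau)$ and $\cJ_k(\tau)$ be the averages~\eqref{eq:averages} formed from the variables $X_i+\sqrt\tau G_i$, and put $Y_i=\sqrt{t_i}(X_i+\sqrt\tau G_i)$.
For every $A$, the variable $Y_A/\sqrt{t_A}$ has the law of $W_A+\sqrt\tau G$. Hence
\[
 K(A)=t_A\,J(W_A+\sqrt\tau G),\qquad\sum_{|A|=k}K(A)=\binom{N-1}{k-1}\cJ_k(\tau).
\]
By Lemma~\ref{lem:smoothing}(i) and Propositions~\ref{prop:variance} and~\ref{prop:fisher}, inequality~\eqref{eq:local} holds for every set $M\subset\{1,\ldots,N\}$ of size $m=k+1$. Summing over these sets gives
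\[
 (k-1)(N-k)\sum_{|A|=k}K(A)\le\binom{N-k+1}2\sum_{|A|=k-1}K(A)+\binom k2\sum_{|A|=k+1}K(A).
\]
Since
\[
 \binom{N-k+1}2\binom{N-1}{k-2}=\binom k2\binom{N-1}k=\frac{(k-1)(N-k)}2\binom{N-1}{k-1},
\]
this is the inequality $2\cJ_k(\tau)\le\cJ_{k-1}(\tau)+\cJ_{k+1}(\tau)$. Letting $\tau\downarrow0$ and using~\eqref{eq:limits} proves the second inequality in~\eqref{eq:main-weighted}.

By~\eqref{eq:debruijn}, $\cH_k=\cH_k(T)-\frac12\int_0^T\cJ_k(\tau)\,d\tau$. The coefficients in~\eqref{eq:averages} have sum one, so~\eqref{eq:limits} gives $\cH_k(T)-\frac12\log(2\pi eT)\to0$ for every $k$. Consequently,
\begin{equation}\label{eq:integral}
 2\cH_k-\cH_{k-1}-\cH_{k+1}
 =\frac12\int_0^\infty\{\cJ_{k-1}(\tau)+\cJ_{k+1}(\tau)-2\cJ_k(\tau)\}\,d\tau\ge0.
\end{equation}

If the left-hand side is zero, the integrand vanishes for some $\tau>0$. For that $\tau$, equality holds in~\eqref{eq:local} for every $M$ of size $k+1$. Any two indices lie in such a set. By Proposition~\ref{prop:fisher}, the variables $X_i+\sqrt\tau G_i$ are Gaussian with a common variance, and dividing characteristic functions gives the same conclusion for the $X_i$.
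Conversely, for such variables all the entropies $h(W_A)$ coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
Take $N=n+1$ and $t_i=1/N$. Then $\cH_k=h(U_k)$ and $\cJ_k=J(U_k)$ for all $k\le N$. Apply Theorem~\ref{thm:weighted} with $k=n$.
\end{proof}

\section{Random vectors with a bounded condition number}\label{sec:vectors}
The order of the real line was used in Section~\ref{sec:variance}. For vectors, we rewrite~\eqref{eq:variance} as an Efron--Stein inequality in which two summands are resampled at a time, and prove it by duality.
The argument is the $L^2$ method based on Bochner's formula, as in~\cite{CFM}. Bounds for coordinate Gibbs samplers in terms of the condition number were obtained by Ascolani, Lavenant, and Zanella~\cite{ALZ}.

\begin{proposition}\label{prop:vector-variance}
Let $f_1=\dots=f_m=e^{-V}$ on $\R^d$, where $V$ is smooth and $aI\le\nabla^2V\le\kappa aI$ with $a>0$. If $m\ge\max\{3,\kappa+1\}$, then~\eqref{eq:variance} holds for every $s$.
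\end{proposition}
\begin{proof}
Let $g\in\cK_s$ and $F=\sum_ig_i(Y_i)$. Write $Q_{ij}F=F-\E_s[F\mid Y_l,\ l\ne i,j]$. The conditional law of $(Y_i,Y_j)$ given the other variables depends only on $Y_i+Y_j$, so
\[
 \|Q_{ij}F\|_s^2=\|g_i+g_j\|_s^2-\bigl\|\E_s[g_i+g_j\mid Y_i+Y_j]\bigr\|_s^2.
\]
Also $\sum_{i<j}\|g_i+g_j\|_s^2=(m-2)\|g\|^2+\|F\|_s^2$. Hence~\eqref{eq:variance} is equivalent to
\begin{equation}\label{eq:efron-stein}
 \|F\|_s^2\le\sum_{i<j}\|Q_{ij}F\|_s^2.
\end{equation}

Let $\Omega_s=\{y\in(\R^d)^m:\sum y_i=s\}$ and $\Phi(y)=\sum V(y_i)$. Derivatives of functions on $\Omega_s$ are taken in its tangent space $\Omega_0$. Let $\Pi_{ij}$ be the orthogonal projection onto the vectors $v$ with $v_i=-v_j$ and $v_l=0$ for $l\ne i,j$. The $i$th component of $\Pi_{ij}v$ is $(v_i-v_j)/2$, and therefore $\sum_{i<j}\Pi_{ij}=\frac m2I$ on $\Omega_0$. For $u\in C_c^\infty(\Omega_s)$, put
\[
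 L_{ij}u=\tr(\Pi_{ij}\nabla^2u)-\langle\nabla\Phi,\Pi_{ij}\nabla u\rangle,\qquad
 Lu=\Delta u-\langle\nabla\Phi,\nabla u\rangle=\frac2m\sum_{i<j}L_{ij}u.
\]
Write $v=\nabla u$ and $H_i=\nabla^2V(y_i)$. The integrated Bochner formula, on $\Omega_s$ and on each fiber parallel to the range of $\Pi_{ij}$, gives
\begin{align*}
 \|Lu\|_s^2&=\E_s\Bigl[\|\nabla^2u\|_{\rm HS}^2+\sum_i\langle H_iv_i,v_i\rangle\Bigr],\\
 \|L_{ij}u\|_s^2&=\E_s\Bigl[\|\Pi_{ij}\nabla^2u\,\Pi_{ij}\|_{\rm HS}^2
 +\tfrac14\langle(H_i+H_j)(v_i-v_j),v_i-v_j\rangle\Bigr].
\end{align*}
For the first terms,
\[
 \sum_{i<j}\|\Pi_{ij}\nabla^2u\,\Pi_{ij}\|_{\rm HS}^2\le\sum_{i<j}\|\Pi_{ij}\nabla^2u\|_{\rm HS}^2=\frac m2\|\nabla^2u\|_{\rm HS}^2.
\]
For the second terms, use $\sum_jv_j=0$ and $H_i\le\kappa H_j$:
\[
 \sum_{i,j}\langle H_i(v_i-v_j),v_i-v_j\rangle
 =m\sum_i\langle H_iv_i,v_i\rangle+\sum_{i,j}\langle H_iv_j,v_j\rangle
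 \le m(1+\kappa)\sum_i\langle H_iv_i,v_i\rangle.
\]
Since $2\le1+\kappa\le m$, we conclude that $(2/m)^2\sum_{i<j}\|L_{ij}u\|_s^2\le\|Lu\|_s^2$.
Integration by parts on the fibers shows that $L_{ij}u$ has conditional mean zero given $(Y_l)_{l\ne i,j}$. By the Cauchy--Schwarz inequality,
\[
 \langle F,Lu\rangle_s=\frac2m\sum_{i<j}\langle Q_{ij}F,L_{ij}u\rangle_s
 \le\Bigl(\sum_{i<j}\|Q_{ij}F\|_s^2\Bigr)^{1/2}\|Lu\|_s.
\]
The functions $Lu$ are dense among centered functions in $L^2(\mu_s)$. Indeed, a function $\psi$ orthogonal to all of them is smooth by elliptic regularity and satisfies $L\psi=0$. Then $\|\nabla(\chi\psi)\|_s=\|\psi\nabla\chi\|_s$ for every $\chi\in C_c^\infty(\Omega_s)$. Taking cutoffs that equal one on growing balls and have gradients tending uniformly to zero shows that $\psi$ is constant.
Letting $Lu\to F$ proves~\eqref{eq:efron-stein}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vectors}]
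By Lemma~\ref{lem:smoothing}(ii), the density of $X+\sqrt\tau G$ satisfies the hypothesis of Proposition~\ref{prop:vector-variance} with $\kappa=\beta/\alpha$ and $m=n+1$, for every $\tau>0$.
Apply Proposition~\ref{prop:fisher} with all $t_i=1$, and divide~\eqref{eq:local} by $(n+1)n(n-1)/2$. The result is~\eqref{eq:main-fisher} for the smoothed variable. Letting $\tau\downarrow0$ gives~\eqref{eq:main-fisher} for $X$, and integrating as in~\eqref{eq:integral} gives~\eqref{eq:main-entropy}.
\end{proof}

\section{Consequences of the main theorems}\label{sec:consequences}
Independent summands become dependent once their sum is revealed. The Kaimanovich--Vershik inequality says that the resulting conditional mutual information is nonnegative. Theorem~\ref{thm:iid} determines its minimum over the log-concave class.

\begin{corollary}\label{cor:information}
For independent copies of a real log-concave variable and $n\ge2$,
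\[
 I(X_1;X_2\mid S_{n+1})=2h(S_n)-h(S_{n-1})-h(S_{n+1})\ge\frac12\log\frac{n^2}{n^2-1},
\]
with equality exactly for Gaussian variables.
\end{corollary}
\begin{proof}
Linear changes of variables of determinant one give $h(X_i,S_{n+1})=h(X)+h(S_n)$ for $i=1,2$, and $h(X_1,X_2,S_{n+1})=2h(X)+h(S_{n-1})$. This proves the identity. Now substitute $h(S_k)=h(U_k)+\frac12\log k$ and apply Theorem~\ref{thm:iid}.
\end{proof}

Convexity also converts a bound for the remaining deficit into a bound for each single increment.

\begin{corollary}\label{cor:increments}
For a real log-concave variable and every $n\ge1$,
\[
 0\le h(U_{n+1})-h(U_n)\le\frac{96D_1}{n^2}.
\]
\end{corollary}
\begin{proof}
The lower bound is~\cite{ABBN}. For the upper bound, assume $\Var X=1$. If $X$ has spectral gap $c$, then $D_k\le D_1/(1+c(k-1)/2)$ by~\cite{ABBNrate}, and $c\ge1/12$ by~\cite{Bobkov}. Hence $D_k\le24D_1/k$. For $k\le n$, convexity gives $(n+1-k)(D_n-D_{n+1})\le D_k$. Take $k=\lceil n/2\rceil$.
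\end{proof}

The order $n^{-2}$ is optimal, since $D_n\sim1/(3n)$ for the exponential distribution.

\section{Conclusions}\label{sec:conclusions}
For log-concave variables on the line, the monotonicity theorem of Artstein, Ball, Barthe, and Naor has a second-order counterpart, including its weighted form:
\begin{itemize}
\item \textbf{Identical summands: unless the law is Gaussian, each step of the central limit theorem produces strictly less entropy than the step before.}
\item \textbf{Arbitrary summands and weights: the averaged entropies of the subsums interpolate concavely between the two sides of the Shannon--Stam inequality.}
\end{itemize}
Both statements apply to the densities of~\cite{Luo}, for which concavity in the squared weights fails. Log-concavity enters through a single property: given the total sum, a summand and a pair sum containing it are stochastically increasing in each other.

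\section{Further questions}\label{sec:questions}
We have not removed the log-concavity hypothesis from~\eqref{eq:main-entropy}, and we have not treated all log-concave vectors.

\subsection{Is entropy concave for every distribution?}
\begin{problem}
Does~\eqref{eq:main-entropy} hold for every $n\ge2$ and every $X$ with finite entropy and variance?
\end{problem}
By Appendix~\ref{app:fisher}, the integrand in~\eqref{eq:integral} can be negative in general. A proof would have to use cancellation between different amounts of smoothing, or a different interpolation.

\subsection{Does log-concavity suffice in every dimension?}
\begin{problem}
Does~\eqref{eq:variance} hold for every $m\ge3$ when $f_1=\dots=f_m$ is a positive log-concave density on $\R^d$?
\end{problem}
By Proposition~\ref{prop:fisher}, a positive answer would extend~\eqref{eq:main-entropy} and~\eqref{eq:main-fisher} to all log-concave vectors.

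\appendix
\section{Failure of Fisher information convexity without log-concavity}\label{app:fisher}
We choose three atoms whose sums stay far apart for $n$ summands and nearly collide for $n+1$. After smoothing, the normalized Fisher information is almost constant up to step $n$ and then drops.

\begin{proposition}
Fix $n\ge2$. Let $Z$ be uniform on $\{0,R,(n+1)R+1\}$ and $X=Z+G$. For sufficiently large $R$,
\[
 J(U_{n-1})+J(U_{n+1})<2J(U_n).
\]
\end{proposition}
\begin{proof}
Write $S_k=T_k+\sqrt kG$, where $T_k$ is a sum of $k$ independent copies of $Z$. Since $J(S_k)=-\E\rho_{S_k}'(S_k)$, formula~\eqref{eq:score-formulas} gives
\[
 J(U_k)=1-\frac1k\E\Var(T_k\mid S_k).
\]
Let $a$ and $b$ count the copies equal to the second and third atoms, and put $\Lambda=a+(n+1)b$. Then $T_k=R\Lambda+b$.

If $k\le n$, then $\Lambda$ determines $b$. The values of $T_k$ are thus at least $R-n$ apart, and they lie in an interval of length $O_n(R)$. Estimating $T_k$ by the value nearest to $S_k$ gives
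\[
 \E\Var(T_k\mid S_k)\le O_n(R^2)\,\mathbb P\bigl(\sqrt k|G|\ge(R-n)/2\bigr)\longrightarrow0.
\]
Hence $J(U_{n-1})$ and $J(U_n)$ tend to one as $R\to\infty$.

If $k=n+1$, conditioning also on $\Lambda$ gives
\[
 \E\Var(T_k\mid S_k)\ge\E\Var(b\mid b+\sqrt kG,\Lambda).
\]
The right-hand side does not depend on $R$. It is positive, because both $(a,b)=(n+1,0)$ and $(a,b)=(0,1)$ give $\Lambda=n+1$. Therefore $\limsup_{R\to\infty}J(U_{n+1})<1$.
\end{proof}

\section{Failure of log-convexity near the Gaussian}\label{app:logconvex}
We adapt the periodic perturbations of~\cite[Appendices C and D]{Luo}. Using two harmonics produces a negative cubic term in the entropy deficit. Let $\varphi$ be the standard Gaussian density.

\begin{proposition}
Fix $n\ge2$. For large $\omega$, put $a=e^{-\omega}$, and let $X$ have density
\[
 f(x)=C^{-1}\varphi(x)\{1+2a\cos(\omega x)+2a\cos(2\omega x)\},
\]
where $C$ is the normalizing constant. As $\omega\to\infty$, the function $f/\varphi-1$ and each of its derivatives tend uniformly to zero. For sufficiently large $\omega$, the density $f$ is strongly log-concave and the deficits~\eqref{eq:deficit} satisfy $D_{n-1}D_{n+1}<D_n^2$.
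\end{proposition}
\begin{proof}
We have $C=1+O(e^{-\omega^2/2})$, and $a\omega^j\to0$ for each $j$. This gives the uniform convergence and strong log-concavity.

Put $c_0=1$ and $c_{\pm1}=c_{\pm2}=a$, and fix $k\ge1$. Decomposing a standard Gaussian vector in $\R^k$ along the diagonal and its orthogonal complement shows that the density of $U_k$ relative to $\varphi$ is
\[
 R_k(x)=C^{-k}\sum_{l\in\{-2,\ldots,2\}^k}c_{l_1}\cdots c_{l_k}
 \exp\Bigl(-\frac{\omega^2}2\sum_j(l_j-\bar l)^2\Bigr)e^{i\bar l\theta},
\]
where $\bar l=k^{-1}\sum l_j$ and $\theta=\sqrt k\,\omega x$. If the integers $l_j$ are not all equal, then $\sum(l_j-\bar l)^2\ge1/2$. Hence, uniformly in $x$,
\[
 R_k(x)=1+2a^k(\cos\theta+\cos2\theta)+O_k(e^{-\omega^2/4}).
\]
The variance of $X$ is $\sigma^2=1+O(e^{-\omega^2/4})$, and
\[
 D_k=\int(R_k\log R_k-R_k+1)\,\varphi-\tfrac12(\sigma^2-1-\log\sigma^2).
\]
The square and the cube of $\cos\theta+\cos2\theta$ have periodic means $1$ and $3/4$. Their Gaussian means differ from these by $O(e^{-\omega^2/2})$. Since $(1+r)\log(1+r)-r=r^2/2-r^3/6+O(r^4)$, and $e^{-\omega^2/4}$ is eventually smaller than every fixed power of $a$, we obtain
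\[
 D_k=2a^{2k}-a^{3k}+O_k(a^{4k}).
\]
Therefore $D_{n-1}D_{n+1}/D_n^2=1-\frac12a^{n-1}+O_n(a^n)$, which is less than one for large $\omega$.
\end{proof}

\end{document}
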